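\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}

\title{\bf Hitting Times of Denumerable Birth and Death Processes via the Trace of the Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the product formulas of Gong and Mao for the hitting times of a birth and death process with an exit or entrance boundary at infinity. If a Markov chain must visit every state before it is killed, then the logarithmic derivative of the Laplace transform of its life time is minus the trace of its resolvent. This follows from the Markov property, and one integration turns it into the product formula. The state space is never truncated, and Keilson's theorem is obtained along the way. The same argument gives the law of the fastest strong stationary time.
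\end{abstract}

\noindent{\bf Running head} Hitting times and the trace of the resolvent

\section{Introduction}

This paper concerns the passage times of a birth and death process on $\Z_+=\{0,1,2,\dots\}$. Fix birth rates $b_i>0$ $(i\ge0)$ and death rates $a_i>0$ $(i\ge1)$, and put $a_0=0$. The nonzero entries of the generator $Q=(q_{ij})$ are
$$
q_{i,i+1}=b_i,\qquad q_{i,i-1}=a_i,\qquad q_{ii}=-(a_i+b_i).
$$
Let $(X_t)$ be the minimal process and $\zeta$ its life time, that is, the limit of the jump times. Write $T_n=\inf\{t<\zeta:X_t=n\}$, with $\inf\emptyset=\infty$, and $T_{i,n}$ for $T_n$ under $\P_i$. The following result goes back to Karlin and McGregor \cite{km} and usually bears Keilson's name \cite{ke}.

\begin{thm}\label{keilson}
Let $Q^{(n)}=(q_{ij})_{0\le i,j<n}$, and let $\lambda^{(n)}_1<\dots<\lambda^{(n)}_n$ be the eigenvalues of $-Q^{(n)}$. Then
$$
\E e^{-sT_{0,n}}=\prod_{\nu=1}^n\frac{\lambda^{(n)}_\nu}{s+\lambda^{(n)}_\nu},\qquad s\ge0.
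$$
\end{thm}

Probabilistic proofs were found by Fill \cite{fill09} and by Diaconis and Miclo \cite{dm}. Hong and Zhou \cite{hz} gave a proof by a recursion for determinants.

For passages to or from infinity, the nature of the boundary matters. Set
$$
\mu_0=1,\qquad \mu_i=\frac{b_0\cdots b_{i-1}}{a_1\cdots a_i},\qquad r_i=\frac1{\mu_ib_i}=\frac1{\mu_{i+1}a_{i+1}},
$$
$$
R=\sum_{k\ge0}r_k\sum_{j\le k}\mu_j,\qquad S=\sum_{k\ge0}r_k\sum_{j>k}\mu_j .
$$
In Feller's classification (see \cite[Chapter 8]{and}), $\infty$ is an exit boundary when $R<\infty=S$ and an entrance boundary when $S<\infty=R$. Gong and Mao \cite{gm} extended Theorem \ref{keilson} to both cases. The time to reach an exit boundary from $0$, and the time to reach $n$ from an entrance boundary, are infinite sums of independent exponential variables, whose rates are the eigenvalues of the corresponding killed process. The precise statements are Theorems \ref{exit} and \ref{entrance} below.

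The proof in \cite{gm}, and in its enlarged journal version \cite{gmz}, passes to the limit in Theorem \ref{keilson}. The work lies in showing that the eigenvalues of the truncated matrices converge to those of the infinite operator. This uses minimax principles, uniqueness of the Dirichlet form and Mao's eigentime identities \cite{m04,m06}. Van Doorn \cite{vd} later gave a second proof. It rests on the Karlin--McGregor representation, associated polynomials, Markov's theorem and earlier results on the asymptotics of birth and death polynomials.

We work with the infinite operator from the start. Let $g_{ij}(s)$ be the resolvent of the process killed at an exit time $\sigma$. The Markov property gives
\begin{equation}\label{key}
\E_i\big[\sigma e^{-s\sigma}\big]=\sum_j g_{jj}(s)\,\E_i\big[e^{-s\sigma};\,T_j<\sigma\big].
\end{equation}
A birth and death process that crosses an interval visits all of its states. For such a crossing, \eqref{key} reads
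$$
-\frac{d}{ds}\log\E_ie^{-s\sigma}=\sum_jg_{jj}(s)=\sum_\nu\frac1{s+\lambda_\nu},
$$
and it remains to integrate. The only substantial fact needed from analysis is that a nonnegative operator of finite trace is compact and its trace is the sum of its eigenvalues.

The closest earlier idea is the eigentime identity \cite{m04,m06}, which is the last display at $s=0$. In \cite{gm} it serves to identify the limits of the truncated eigenvalues. Our observation is that it holds for every $s$, and then already contains the theorem. The first step towards \eqref{key} is an instance of Kac's moment formula \cite{fp}, and the evaluation of $g_{jj}(0)$ by the scale function is done as in \cite[Section 4]{gm}. That the trace of a resolvent is the logarithmic derivative of a determinant is classical. Related determinant formulas arise from loop erasure and Wilson's algorithm \cite{mar,lj}, and Kent \cite{k80,k82} obtained spectral descriptions of hitting times for diffusions. None of these results is used below.

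Section 2 proves \eqref{key} and deduces Theorem \ref{keilson}. Sections 3 and 4 treat the exit and the entrance boundary. Section 5 applies the method to the fastest strong stationary time.

\section{Killed processes and the finite state space}

Let $I\subset\Z_+$ be an interval, finite or not, and let $\sigma=\zeta\wedge\inf\{t<\zeta:X_t\notin I\}$. For $i,j\in I$ and $s\ge0$ put
$$
p_{ij}(t)=\P_i[X_t=j,\ t<\sigma],\qquad g_{ij}(s)=\int_0^\infty e^{-st}p_{ij}(t)\,dt,
$$
$$
f_{ij}(s)=\E_i[e^{-sT_j};\,T_j<\sigma],\qquad \Theta(s)=\sum_{j\in I}g_{jj}(s).
$$
The strong Markov property at $T_j$ gives
\begin{equation}\label{first}
g_{ij}(s)=f_{ij}(s)\,g_{jj}(s).
\end{equation}

\begin{lem}\label{markov}
If $\Theta(0)<\infty$, then $\E_i\sigma<\infty$ and \eqref{key} holds for all $i\in I$ and $s\ge0$, the sum being over $j\in I$.
\end{lem}

\begin{proof}
By \eqref{first}, $\E_i\sigma=\sum_jg_{ij}(0)\le\Theta(0)$. Let $h_j=\E_je^{-s\sigma}$. The Markov property at time $t$, followed by \eqref{first}, gives
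$$
\E_i[\sigma e^{-s\sigma}]=\int_0^\infty\E_i[e^{-s\sigma};\,t<\sigma]\,dt
=\sum_jg_{ij}(s)h_j=\sum_jg_{jj}(s)f_{ij}(s)h_j .
$$
The strong Markov property at $T_j$ gives $f_{ij}(s)h_j=\E_i[e^{-s\sigma};\,T_j<\sigma]$.
\end{proof}

Next we specify the operator whose eigenvalues appear in the formulas. Since $\mu_ib_i=\mu_{i+1}a_{i+1}$, reversal of paths gives $\mu_ip_{ij}(t)=\mu_jp_{ji}(t)$. So $(p_{ij}(t))$ is a strongly continuous semigroup of self-adjoint contractions on $L^2(I,\mu)$. Its generator $Q_I$ is self-adjoint and nonpositive, and acts on its domain by the matrix $(q_{ij})_{i,j\in I}$. For $s>0$, the resolvent $(s-Q_I)^{-1}$ has matrix $(g_{ij}(s))$. This is the usual operator of the minimal process, associated with the minimal Dirichlet form \cite[Chapter 6]{chen}, and it is the one considered in \cite{gm}.

\begin{lem}\label{trace}
Suppose that $\Theta(s)<\infty$ for some $s>0$. Then the spectrum of $-Q_I$ is discrete, its eigenvalues $\lambda_\nu\ge0$ are simple, and
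\begin{equation}\label{tr}
\Theta(s)=\sum_\nu\frac1{s+\lambda_\nu}\qquad\text{for all } s\ge0 .
\end{equation}
In particular, if $\Theta(0)<\infty$, then all $\lambda_\nu$ are positive and $\sum_\nu\lambda_\nu^{-1}=\Theta(0)$.
\end{lem}

\begin{proof}
The trace of a bounded nonnegative operator does not depend on the orthonormal basis, and the operator is compact if its trace is finite \cite[Section VI.6]{rs}. In the basis $(\mu_j^{-1/2}1_{\{j\}})_{j\in I}$, the trace of $(s-Q_I)^{-1}$ is $\Theta(s)$. Hence the resolvent is compact, and $-Q_I$ has an orthonormal basis of eigenfunctions. Computing the trace in this basis gives \eqref{tr} for $s>0$, and monotone convergence gives it for $s=0$. An eigenfunction solves a three-term recurrence and is determined by its value at $\min I$, so the eigenvalues are simple.
\end{proof}

\begin{prop}\label{main}
Suppose that $\Theta(0)<\infty$. Let $i\in I$, and let $J\subset I$ be a set of states each of which is visited before $\sigma$, $\P_i$-almost surely. Then for $s\ge0$,
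\begin{equation}\label{squeeze}
\prod_\nu\frac{\lambda_\nu}{s+\lambda_\nu}=\exp\Big(-\int_0^s\Theta(u)\,du\Big)
\le\E_ie^{-s\sigma}\le\exp\Big(-\int_0^s\sum_{j\in J}g_{jj}(u)\,du\Big).
\end{equation}
If $J=I$, all these quantities are equal.
\end{prop}

\begin{proof}
The function $h(s)=\E_ie^{-s\sigma}$ is positive, with $h(0)=1$ and $-h'(s)=\E_i[\sigma e^{-s\sigma}]$. On the right of \eqref{key}, each expectation is at most $h(s)$, and it equals $h(s)$ when $j\in J$. Therefore
$$
\sum_{j\in J}g_{jj}(s)\le-\frac{h'(s)}{h(s)}\le\Theta(s).
$$
Integrate from $0$ to $s$. The equality in \eqref{squeeze} is \eqref{tr} integrated term by term.
\end{proof}

To check that $\Theta(0)<\infty$ we use two elementary formulas. Starting from $j$, the number of visits to $j$ before $\sigma$ is geometric, and each visit has mean length $1/(a_j+b_j)$. Hence
\begin{equation}\label{escape}
1/g_{jj}(0)=a_j\P_{j-1}[T_j\ge\sigma]+b_j\P_{j+1}[T_j\ge\sigma].
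\end{equation}
Also, $i\mapsto r_0+\dots+r_{i-1}$ is harmonic at every $i\ge1$. So the gambler's ruin formula gives, for $n<j$,
\begin{equation}\label{ruin}
\P_{j-1}[T_n<T_j]=\frac{r_{j-1}}{\sum_{k=n}^{j-1}r_k},
\end{equation}
and for $j\ge0$,
\begin{equation}\label{ruin2}
\P_{j+1}[T_j=\infty]=\lim_{m\to\infty}\P_{j+1}[T_m<T_j]=\frac{r_j}{\sum_{k\ge j}r_k}.
\end{equation}
Finally, the jump chain leaves every finite set and moves by unit steps. Thus, almost surely, every state above the starting point is visited before $\zeta$.

\begin{proof}[Proof of Theorem \ref{keilson}]
Take $I=\{0,\dots,n-1\}$, so that $Q_I=Q^{(n)}$ and $\sigma=T_n$. The right side of \eqref{escape} is positive, so $\Theta(0)<\infty$. Apply Proposition \ref{main} with $i=0$ and $J=I$.
\end{proof}

\section{The exit boundary}

In this section $I=\Z_+$, so $\sigma=\zeta$, and we write $Q$ for $Q_I$. Put $T_{i,\infty}=\lim_{n\to\infty}T_{i,n}$. Under $\P_i$ we have $T_n<\zeta$ for $n\ge i$, and at least $n-i$ jumps are needed to reach $n$. Hence $T_{i,\infty}=\zeta$ almost surely.

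\begin{thm}\label{exit}
Assume $R<\infty$. The spectrum of $-Q$ is discrete and consists of simple eigenvalues $0<\lambda_1<\lambda_2<\cdots$ with $\sum_\nu\lambda_\nu^{-1}=R$. For $s\ge0$,
\begin{equation}\label{exit0}
\E_0e^{-s\zeta}=\prod_{\nu=1}^\infty\frac{\lambda_\nu}{s+\lambda_\nu},
\end{equation}
and for every $i\ge0$,
\begin{equation}\label{exiti}
\E_ie^{-s\zeta}=\E e^{-sT_{i,\infty}}
=\prod_{\nu=1}^\infty\frac{\lambda_\nu}{s+\lambda_\nu}\bigg/\prod_{\nu=1}^i\frac{\lambda^{(i)}_\nu}{s+\lambda^{(i)}_\nu}.
\end{equation}
\end{thm}

\begin{proof}
The first term in \eqref{escape} vanishes. By \eqref{ruin2}, $g_{jj}(0)=\mu_j\sum_{k\ge j}r_k$, and summing over $j$ gives $\Theta(0)=R$. Lemma \ref{trace} now yields the assertions on the spectrum. From $0$ the process visits every state before $\zeta$, so Proposition \ref{main} with $J=I$ is \eqref{exit0}. The strong Markov property at $T_i$ gives $\E_0e^{-s\zeta}=\E e^{-sT_{0,i}}\,\E_ie^{-s\zeta}$, and \eqref{exiti} follows from Theorem \ref{keilson}.
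\end{proof}

\begin{rem}
The condition $S=\infty$ was not used. So the proof also covers the minimal process at a regular boundary, a case treated in \cite{gmz,vd}.
\end{rem}

\section{The entrance boundary}

Now assume $R=\infty$ and $S<\infty$. Then $Z:=\sum_{j\ge0}\mu_j\le1+S/r_0<\infty$, and $R\le Z\sum_kr_k$ forces $\sum_kr_k=\infty$. By \eqref{ruin2} the jump chain is recurrent. Hence $\zeta=\infty$ and all hitting times are finite, almost surely.

Let $\eta_0,\eta_1,\dots$ be independent, with $\eta_k$ distributed as $T_{k+1,k}$. By the strong Markov property we may take $T_{i,n}=\eta_n+\dots+\eta_{i-1}$ for $i>n$. The passage time from infinity is the increasing limit
$$
T_{\infty,n}=\lim_{i\to\infty}T_{i,n}=\sum_{k\ge n}\eta_k .
$$
Write $\widehat Q_n$ for $Q_I$ when $I=\{n+1,n+2,\dots\}$.

\begin{thm}\label{entrance}
Assume $R=\infty$ and $S<\infty$, and let $n\ge0$. The spectrum of $-\widehat Q_n$ is discrete and consists of simple eigenvalues $0<\widehat\lambda_{n,1}<\widehat\lambda_{n,2}<\cdots$ with
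$$
\sum_{\nu\ge1}\widehat\lambda_{n,\nu}^{-1}=S_n:=\sum_{k\ge n}r_k\sum_{j>k}\mu_j .
$$
For $s\ge0$,
\begin{equation}\label{entinf}
\E e^{-sT_{\infty,n}}=\prod_{\nu=1}^\infty\frac{\widehat\lambda_{n,\nu}}{s+\widehat\lambda_{n,\nu}},
\end{equation}
and for every $i>n$,
\begin{equation}\label{enti}
\E e^{-sT_{i,n}}=\prod_{\nu=1}^\infty\frac{\widehat\lambda_{n,\nu}}{s+\widehat\lambda_{n,\nu}}\bigg/\prod_{\nu=1}^\infty\frac{\widehat\lambda_{i,\nu}}{s+\widehat\lambda_{i,\nu}}.
\end{equation}
\end{thm}

\begin{proof}
Take $I=\{n+1,n+2,\dots\}$, so that $\sigma=T_n$. This time the second term in \eqref{escape} vanishes. By \eqref{ruin}, $g_{jj}(0)=\mu_j\sum_{k=n}^{j-1}r_k$, and summing over $j>n$ gives $\Theta(0)=S_n\le S$. Lemma \ref{trace} yields the assertions on the spectrum.

From $i>n$ the process visits all of $J=\{n+1,\dots,i\}$ before $T_n$, so \eqref{squeeze} applies. As $i\to\infty$, the set $J$ increases to $I$. By monotone convergence, the upper bound in \eqref{squeeze} tends to the lower bound. This proves \eqref{entinf}.

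Finally, $T_{\infty,n}=T_{\infty,i}+T_{i,n}$ with independent summands. The products are positive since $S_i<\infty$, and \eqref{enti} follows by division.
\end{proof}

\section{Application to strong stationary times}

We keep the assumptions $R=\infty$ and $S<\infty$, and return to $I=\Z_+$, so that $\sigma=\infty$. The process is ergodic, with stationary distribution $\pi_j=\mu_j/Z$. A strong stationary time is a randomized stopping time $\tau$ such that, given $\tau<\infty$, the state $X_\tau$ has law $\pi$ and is independent of $\tau$. Fill \cite{fill91} proved that, for an ergodic nonexplosive chain with a given initial state, there is a stochastically smallest such time, and its tail is the separation from $\pi$. For the initial state $0$, this fastest time $\tau$ thus satisfies
\begin{equation}\label{sep}
\P_0[\tau\le t]=\inf_{i\ge0}\frac{p_{0i}(t)}{\pi_i},\qquad t\ge0 .
\end{equation}
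The following theorem was derived in \cite{gm} from a dual process with an exit boundary. The trace argument gives it directly.

\begin{thm}\label{sst}
Assume $R=\infty$ and $S<\infty$. The spectrum of $-Q$ is discrete and consists of simple eigenvalues $0=\lambda_0<\lambda_1<\cdots$, and
$$
\E_0e^{-s\tau}=\prod_{\nu=1}^\infty\frac{\lambda_\nu}{s+\lambda_\nu},\qquad s>0 .
$$
Moreover, $\tau$ is finite almost surely.
\end{thm}

\begin{proof}
a) Split the time spent at $j\ge1$ into the parts before and after $T_0$. The first part was computed in Section 4, so $g_{jj}(s)\le\mu_j\sum_{k<j}r_k+g_{0j}(s)$. This holds trivially for $j=0$ too, and summing gives $\Theta(s)\le S+1/s$. Thus Lemma \ref{trace} applies. Since constants belong to $L^2(\mu)$ and are invariant, $0$ is an eigenvalue, and
\begin{equation}\label{theta}
\Theta(s)=\frac1s+\sum_{\nu\ge1}\frac1{s+\lambda_\nu}.
\end{equation}

b) By reversibility, $p_{0i}(t)/\pi_i=p_{i0}(t)/\pi_0$. This is nonincreasing in $i$: two independent copies of the process cannot change order without meeting, and they can be run together once they meet. Taking Laplace transforms in \eqref{sep} and using \eqref{first}, we obtain
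$$
\psi(s):=\E_0e^{-s\tau}=\lim_{i\to\infty}\frac{s\,g_{i0}(s)}{\pi_0}
=\E e^{-sT_{\infty,0}}\cdot\frac{s\,g_{00}(s)}{\pi_0}.
$$
Here $T_{\infty,0}<\infty$ almost surely by Theorem \ref{entrance}, and $p_{00}(t)\to\pi_0$ as $t\to\infty$. Hence $\psi>0$ and $\psi(0+)=1$. In particular $\tau<\infty$ almost surely.

c) The resolvent equation and \eqref{first} give
$$
-g_{i0}'(s)=\sum_jg_{ij}(s)g_{j0}(s)=\sum_jg_{jj}(s)\,f_{ij}(s)g_{j0}(s).
$$
Now $f_{ij}(s)g_{j0}(s)=\E_i\int_{T_j}^\infty e^{-st}1_{\{X_t=0\}}\,dt$ is at most $g_{i0}(s)$, with equality when $j\le i$. Therefore
$$
\sum_{j\le i}g_{jj}(s)\le-\frac{g_{i0}'(s)}{g_{i0}(s)}\le\Theta(s).
$$
Integrate over $[\varepsilon,s]$, where $0<\varepsilon<s$, and let $i\to\infty$. By b) and \eqref{theta},
$$
\frac{\psi(s)}{\psi(\varepsilon)}=\frac s\varepsilon\exp\Big(-\int_\varepsilon^s\Theta(u)\,du\Big)
=\prod_{\nu=1}^\infty\frac{\varepsilon+\lambda_\nu}{s+\lambda_\nu}.
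$$
Letting $\varepsilon\downarrow0$ finishes the proof.
\end{proof}

\end{document}
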